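\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\h}{\mathfrak h}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Simple groups with large first $\ell^2$-Betti number\\ without small cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin and Thom constructed, for all $n\ge 2$ and $\e>0$, an infinite simple group on $n$ generators with first $\ell^2$-Betti number at least $n-1-\e$. We give a short proof of their theorem in which hyperbolic groups and Dehn filling are replaced by dimension counts for matrices in characteristic $p$. The simple groups obtained in this way are limits of finite groups.
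\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated infinite group and let ${\rm d}(G)$ be the least size of a generating set. The first $\ell^2$-Betti number of $G$ satisfies
\begin{equation}\label{triv}
\beta_1^{(2)}(G)\le {\rm d}(G)-1,
\end{equation}
with equality for free groups; see \cite{Lueck} for background. Osin and Thom \cite[Theorem 1.1]{OT} discovered that simple groups come arbitrarily close to equality. The purpose of this note is to prove their theorem by elementary means.

\begin{thm}\label{main}
Let $n\ge 2$ be an integer and let $\e>0$. Then some infinite simple group $Q$ with $n$ generators satisfies $\beta_1^{(2)}(Q)\ge n-1-\e$. Moreover, $Q$ can be chosen to be a limit of finite groups in the space of marked groups.
\end{thm}

The last assertion, which implies that $Q$ is sofic, is a by-product of our argument and is not stated in \cite{OT}.

Wiegold had asked whether two generators suffice for every finitely generated simple group, and Guba \cite{Gub} showed that they do not. As observed in \cite{OT}, taking $\e<1$ and using (\ref{triv}) gives a sharper answer.

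\begin{cor}
Every integer $n\ge2$ equals ${\rm d}(Q)$ for some infinite simple group $Q$.
\end{cor}

The construction in \cite{OT} starts with generators $x_j$ of prime order $p$. To make an element $g$ generate the group normally, one imposes relations $h_j^{m_j}=1$, where $h_j\in x_j\ncl{g}$ and $m_j$ is large and prime to $p$. By an estimate of Peterson and Thom \cite{PT}, such a relation costs at most $1/m_j$ in the lower bound for $\beta_1^{(2)}$, provided that the orders of the torsion elements do not collapse. Preventing this collapse is the main difficulty. Osin and Thom do so with Dehn filling of relatively hyperbolic groups \cite{Osi07}, results of Olshanskii \cite{Ols93}, and an analysis of maximal elementary subgroups. The recent adaptation of their construction by Fournier-Facio and Sauer \cite{FFS} also rests on Dehn filling.

We keep these relations, but certify the absence of collapse by a finite quotient. The key observation is that an invertible $N\times N$ matrix with distinct eigenvalues over a finite field of characteristic $p$ has order at least $N$ and prime to $p$. It is therefore enough to find a representation in characteristic $p$ in which $\ncl{g}$ is Zariski dense in $\SL_N$, and then to specialize it to a finite field. We obtain this representation by deforming a monomial representation built from the previous finite quotient.

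Several ingredients have precedents. Measuring the cost of a relation in finite quotients, and discarding the elements that these quotients do not see, follows L\"uck and Osin \cite{LO}. Larsen, Lubotzky and Marion \cite{LLM} produced finite quotients of triangle groups by deforming representations to Zariski dense ones. Our density criterion is a version of Gabber's torus trick \cite[Theorem 1.0]{Katz}; see also \cite{KS}. We prove the versions we need, so the only outside inputs are the standard facts recalled in Section~2.

\section{Preliminaries}

Fix $n\ge2$ and a prime $p$, and let $\Phi$ be the free group on $X=\{x_1,\dots,x_n\}$. Elements of $\Phi$ and their images in quotients are denoted by the same letters, and $\ncl{g}$ is the normal closure of $g$. By a \emph{torsion presentation} we mean a finite presentation
\begin{equation}\label{pres}
\cP=\langle X\mid R_1^{n_1},\dots,R_k^{n_k}\rangle
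\end{equation}
in which $R_j=x_j$ and $n_j=p$ for $j\le n$. As in \cite{OT}, we put $\sigma(\cP)=\sum_i 1/n_i$. A \emph{witness} for $\cP$ is a finite quotient $F$ of the presented group in which every $R_i$ has order exactly $n_i$.

A \emph{cocycle} of a group $G$ in a $G$-module $M$ is a map $c\colon G\to M$ with $c(yz)=c(y)+yc(z)$. Equivalently, $y\mapsto(c(y),y)$ is a homomorphism to $M\rtimes G$. If $G$ is generated by $X$, the values on $X$ identify the space $Z^1(G,M)$ of cocycles with a subspace of $M^n$. For $G=\Phi$ this subspace is all of $M^n$. The following is the finite-dimensional form of the count in \cite{PT}.

\begin{lem}\label{count}
Let $G$ be given by a torsion presentation $\cP$ with witness $F$. Then $Z^1(G,\Q F)$ has codimension at most $\sigma(\cP)|F|$ in $(\Q F)^n$.
\end{lem}

\begin{proof}
A cocycle $c\colon\Phi\to\Q F$ descends to $G$ exactly when it vanishes on the relators. The vector $c(R_i^{n_i})=(1+R_i+\dots+R_i^{n_i-1})c(R_i)$ lies in the fixed space of $R_i$, which has dimension $|F|/n_i$. So the $i$-th relator imposes at most $|F|/n_i$ linear conditions.
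\end{proof}

For a finitely generated group $Q$, with $\dim_Q$ denoting the von Neumann dimension, one has (see \cite{PT})
\begin{equation}\label{betti}
\beta_1^{(2)}(Q)-\beta_0^{(2)}(Q)+1=\dim_Q Z^1(Q,\ell^2Q).
\end{equation}
Recall that quotients $F_i$ of $\Phi$ \emph{converge} to $Q=\Phi/D$ if, for each $w\in\Phi$ and all sufficiently large $i$, we have $w=1$ in $F_i$ if and only if $w\in D$. The next lemma is the easy half of L\"uck's approximation theorem; compare \cite{LO,Pich}.

\begin{lem}\label{limit}
Let finite groups $F_i$ converge to $Q=\Phi/D$, and let $Z_i\subseteq Z^1(\Phi,\Q F_i)$ be subspaces with $\dim Z_i\ge d|F_i|$. Suppose that for each $w\in D$, all cocycles in $Z_i$ vanish at $w$ once $i$ is large enough. Then $\beta_1^{(2)}(Q)\ge d-1$.
\end{lem}

\begin{proof}
Write $D=\{w_1,w_2,\dots\}$ and fix $m$. Expanding by the cocycle identity gives an $m\times n$ matrix $J$ over $\Z\Phi$ such that $(c(w_l))_{l\le m}=J\,(c(x_j))_{j\le n}$ for every cocycle $c$ of $\Phi$. Let $C$ exceed the sum of the absolute values of all coefficients in $J$, and put $T=1-C^{-2}J^*J$. On each of the spaces $(\ell^2Q)^n$ and $(\ell^2F_i)^n$, the matrix $T$ acts as a positive contraction whose fixed space is the kernel of $J$.

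The von Neumann trace $\tr_Q(T^r)$ is the sum of the coefficients, in the diagonal entries of $T^r$, of those words that are trivial in $Q$; likewise for $F_i$. Hence for fixed $r$ and large $i$,
\[
\tr_Q(T^r)=\tr_{F_i}(T^r)\ge \frac{\dim Z_i}{|F_i|}\ge d,
\]
because $J$ annihilates $Z_i$. Letting $r\to\infty$, we see that the kernel of $J$ on $(\ell^2Q)^n$ has von Neumann dimension at least $d$. As $m\to\infty$, these kernels decrease to $Z^1(Q,\ell^2Q)$. Now apply (\ref{betti}).
\end{proof}

Finally, fix an uncountable algebraically closed field $K$ of characteristic $p$. We write $\GL_N$ and $\SL_N$ for the groups of $K$-points, with the Zariski topology. We use the following textbook facts (see, e.g., \cite{Hum} for varieties and algebraic groups).

\begin{enumerate}
\item[(A1)] In an irreducible affine variety of dimension $d$, every component of the zero set of $r$ regular functions has dimension at least $d-r$.
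\item[(A2)] For a morphism $Y\to V$ of irreducible varieties with dense image, the least dimension of a nonempty fibre is $\dim Y-\dim V$.
\item[(A3)] Countably many nonempty open subsets of an irreducible variety over $K$ have a common point.
\item[(A4)] The Lie algebra of a closed subgroup $H\le\GL_N$ is a space of matrices of dimension $\dim H$, closed under commutators and under conjugation by $H$.
\item[(A5)] A subgroup of $\GL_N$ is irreducible if and only if it spans the matrix algebra. Proper normal subgroups of $\SL_N$ consist of scalars.
\end{enumerate}

\section{Zariski dense representations}

In this section we turn a witness into a Zariski dense representation (Proposition~\ref{dense}). A subgroup of $\GL_N$ is \emph{primitive} if it is irreducible and does not permute the summands of any nontrivial direct sum decomposition of $K^N$. Call an invertible matrix with eigenvalues $\lambda_1,\dots,\lambda_N$ \emph{separated} if the $N(N-1)$ ratios $\lambda_i/\lambda_j$, $i\ne j$, are pairwise distinct. In particular, its eigenvalues are then distinct. Being separated is an open condition, since it is the non-vanishing of a symmetric polynomial in the eigenvalues.

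\begin{lem}\label{torus}
If a closed primitive subgroup $H\le\SL_N$ contains a separated matrix $t$ of infinite order, then $H=\SL_N$.
\end{lem}

\begin{proof}
We first recall Clifford's argument. Let $\mathcal S$ be a set of matrices invariant under conjugation by $H$, and view $K^N$ as a module over the algebra generated by $\mathcal S$ and $1$. The $H$-translates of a simple submodule are simple and span $K^N$, so the module is semisimple. Its isotypic components are permuted by $H$, so there is only one. Thus $K^N\cong U^m$ with $U$ simple. In particular, if the elements of $\mathcal S$ commute, then they are scalars.

Choose a basis $e_1,\dots,e_N$ in which $t$ is diagonal, and let $\h$ be the Lie algebra of $H$. Suppose that $\h$ consists of diagonal matrices. Then it consists of scalars, so $\dim H\le1$. The diagonal matrices in $H$ form an infinite closed subgroup, which must therefore contain the identity component $H^\circ$. Taking $\mathcal S=H^\circ$ shows that $H^\circ$ is scalar. This is absurd, as $H$ is infinite and $\SL_N$ contains only finitely many scalars.

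The eigenspaces of conjugation by $t$ are the space of diagonal matrices and the lines spanned by the matrix units $E_{ij}$, $i\ne j$. Hence $\h$ is spanned by diagonal matrices and some of the $E_{ij}$, and at least one $E_{ij}$ occurs. Take $\mathcal S=\h$. Since $E_{ij}$ has rank one, $m=1$; that is, $\h$ acts irreducibly.

For fixed $j$, the span of $e_j$ and of all $e_i$ with $E_{ij}\in\h$ is $\h$-invariant, because $[E_{li},E_{ij}]=E_{lj}$ for $l\ne j$. So this span is $K^N$. Therefore $\h$ contains all $E_{ij}$ with $i\neq j$, and also their commutators $E_{ii}-E_{jj}$. We conclude that $\dim H\ge N^2-1$, whence $H=\SL_N$.
\end{proof}

For the rest of this section, $G$ is given by a torsion presentation (\ref{pres}) with $\sigma=\sigma(\cP)<1/4$, the group $F$ is a witness, $N=|F|$, and $L=\ker(G\to F)$. The next lemma will supply a separated matrix.

\begin{lem}\label{sidon}
There are a cocycle $c\colon G\to\Z F$ and an element $t\in L$ such that, writing $c(t)=\sum_{f\in F}a_ff$, the differences $a_f-a_h$, $f\ne h$, are pairwise distinct.
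\end{lem}

\begin{proof}
Put $Z=Z^1(G,\Q F)$. Given distinct pairs $(f,h)$ and $(f',h')$ with $f\ne h$ and $f'\ne h'$, consider the nonzero element
\[
\theta=f^{-1}-h^{-1}-f'^{-1}+h'^{-1}\in\Q F.
\]
For $c\in Z$ and $t\in L$, let $B_\theta(c,t)=a_f-a_h-a_{f'}+a_{h'}$. This is the coefficient of $1$ in $c(t)\theta$. We claim that $B_\theta$ is not identically zero.

The left ideal $I=\Q F\theta$ has a basis consisting of left translates of $\theta$. Their supports have size at most $4$ and cover $F$, so $\dim I\ge N/4>\sigma N$. Right multiplication by $\theta$ maps $(\Q F)^n$ onto $I^n$. By Lemma~\ref{count}, it maps $Z$ onto a space of cocycles $G\to I$ of dimension at least
\[
n\dim I-\sigma N>\dim I.
\]
The cocycles $G\to I$ that vanish on $L$ descend to the finite group $F$. They are therefore coboundaries, and form a space of dimension at most $\dim I$. Hence $c(t)\theta\ne0$ for some $c\in Z$ and $t\in L$. Since $c(yty^{-1})=yc(t)$ for $y\in G$, we can move a nonzero coefficient to $1$ by conjugating $t$. This proves the claim.

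For each of the finitely many $\theta$, choose $c_\theta$ and $t_\theta$ with $B_\theta(c_\theta,t_\theta)\ne0$, and scale $c_\theta$ so that it takes values in $\Z F$. Put $c=\sum u_\theta c_\theta$ and $t=\prod t_\theta^{v_\theta}$. Every $B_\theta$ is additive in both arguments, so $B_\theta(c,t)$ is a nonzero polynomial in the integer parameters $u,v$. Choose parameters at which none of these polynomials vanishes.
\end{proof}

\begin{prop}\label{dense}
There is a representation $\rho\colon G\to\SL_N$ with Zariski dense image such that $\rho(w)$ is non-scalar for all $w\notin L$.
\end{prop}

\begin{proof}
Take $c$ and $t$ from Lemma~\ref{sidon}, and let $s\in K$ be transcendental over $\F_p$. Index a basis of $K^N$ by $F$, and set
\[
\rho_0(y)\,e_f=s^{\,c(y)_{yf}}\,e_{yf}\qquad(y\in G,\ f\in F),
\]
where $c(y)_{h}$ is the coefficient of $h$ in $c(y)$. By the cocycle identity, $\rho_0$ is a representation of $G$. The matrix $\rho_0(t)=\operatorname{diag}(s^{a_f})$ is separated. An invariant subspace is thus spanned by basis vectors, and since $G$ permutes the lines $Ke_f$ transitively, $\rho_0$ is irreducible. Note that $\rho_0(w)$ is non-scalar if $w\notin L$ or if $w$ is a positive power of $t$.

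We now deform $\rho_0$. Identify the representations of $\Phi$ on $K^N$ with the points of $\GL_N^n$, and consider
\[
\bigl\{(\rho,B_1,\dots,B_k)\in\GL_N^{n+k}\ \big|\ \rho(R_i)=B_i\,\rho_0(R_i)B_i^{-1}\text{ for all }i\bigr\}.
\]
This set is defined by $kN^2$ equations. By (A1), an irreducible component $Y$ through $(\rho_0,1,\dots,1)$ has dimension at least $nN^2$. Let $V$ be the closure of the projection of $Y$ to $\GL_N^n$. It is irreducible, contains $\rho_0$, and consists of representations of $G$.

The matrix $\rho_0(R_i)$ has order $n_i$ and permutes the lines $Ke_f$ in cycles of length $n_i$. It is therefore conjugate to a permutation matrix with all cycles of length $n_i$, whose centralizer has dimension $N^2/n_i$. For fixed $\rho$, each $B_i$ is confined to a coset of the centralizer of $\rho_0(R_i)$. So the fibres of $Y\to V$ have dimension at most $\sigma N^2$, and (A2) gives
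\begin{equation}\label{lower}
\dim V\ge(n-\sigma)N^2>\tfrac{n+1}{2}N^2.
\end{equation}

Next we count the irreducible representations of $\Phi$ that are not primitive. Each of them permutes $m\ge2$ summands of equal dimension $N/m$. It is thus conjugate into the stabilizer $S$ of a fixed decomposition of this type, and $\dim S=N^2/m$. The conjugation map $\GL_N\times S^n\to\GL_N^n$ is constant on the orbits of the free $S$-action $A\cdot(B,(A_j))=(BA^{-1},(AA_jA^{-1}))$. By (A2), applied to each component, the closure of its image has dimension at most
\[
N^2+(n-1)\dim S\le\tfrac{n+1}{2}N^2.
\]
Let $W$ be the union of these closures over the finitely many $m$. By (\ref{lower}), the open subset $V\setminus W$ of $V$ is nonempty.

The following conditions on $\rho\in V$ are open as well (for the first, use (A5)), and they hold at $\rho_0$:
\begin{enumerate}
\item[(i)] $\rho$ is irreducible;
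\item[(ii)] $\rho(t)$ is separated;
\item[(iii)] $\rho(w)$ is non-scalar, for a given $w$ which is outside $L$ or is a positive power of $t$.
\end{enumerate}
By (A3), some $\rho\in V\setminus W$ satisfies all of these countably many conditions. Its image is primitive and contains the separated matrix $\rho(t)$ of infinite order. The image lies in $\SL_N$, because $(\det\rho(x_j))^p=1$ and $K$ has characteristic $p$. Lemma~\ref{torus}, applied to the closure of $\rho(G)$, completes the proof.
\end{proof}

\section{Simple groups with large first $\ell^2$-Betti number}

The construction consists in repeating the following step.

\begin{lem}\label{step}
Let $G$ be given by a torsion presentation $\cP$ with $\sigma(\cP)<1/4$ and with witness $F$. Suppose that $g\in\Phi$ is nontrivial in some finite quotient of $G$. Then one can add relators to $\cP$ to obtain a torsion presentation $\cP'$ of a group $G'$, with a witness $F'$, such that
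\[
G'=\ncl{g},\qquad \sigma(\cP')\le\sigma(\cP)+n/|F|,\qquad |F'|\ge2|F|.
\]
\end{lem}

\begin{proof}
Any finite quotient of $G$ through which $G\to F$ factors is also a witness. Enlarging $F$ in this way, we may assume that $g\ne1$ in $F$. Let $N=|F|$ and take $\rho$ from Proposition~\ref{dense}. The closure of $\rho(\ncl g)$ is normal in $\SL_N$ and contains the non-scalar matrix $\rho(g)$, so it equals $\SL_N$. Hence the image of each coset $x_j\ncl g$ is dense, and we can pick $h_j\in x_j\ncl g$ such that $\rho(h_j)$ has $N$ distinct eigenvalues.

We specialize $\rho$ as in Malcev's proof of residual finiteness of linear groups. Let $\delta\ne0$ be the product of the discriminants of the characteristic polynomials of the $\rho(h_j)$, and of one nonzero entry from each matrix $\rho(R_i)^m-1$ with $0<m<n_i$. Let $A\subseteq K$ be the ring generated by $\delta^{-1}$ and the entries of the matrices $\rho(x_j)$. By the Nullstellensatz, the quotient of $A$ by a maximal ideal is a finite field $\F_q$ of characteristic $p$. Let $F'$ be the image of $G$ in $\SL_N(\F_q)$. Since $\delta$ is a unit in $A$, each $R_i$ has order $n_i$ in $F'$, and each $h_j$ still has $N$ distinct eigenvalues.

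Let $m_j$ be the order of $h_j$ in $F'$. It is prime to $p$, because $h_j$ is diagonalizable over $\overline{\F}_p$. It is at least $N$, because the eigenvalues are distinct $m_j$-th roots of unity. Put
\[
\cP'=\langle\cP\mid h_1^{m_1},\dots,h_n^{m_n}\rangle.
\]
Then $F'$ is a witness for $\cP'$, we have $\sigma(\cP')\le\sigma(\cP)+n/N$, and $|F'|\ge pm_1\ge2N$. In $G'/\ncl g$ the order of $x_j=h_j$ divides both $p$ and $m_j$, so this quotient is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the prime $p$ so that $3n/p<\min\{\e,1/4\}$, and list the elements of $\Phi$ as $g_1,g_2,\dots$. We construct torsion presentations $\cP_i$ of groups $G_i$, each containing the relators of the previous one, and witnesses $F_i$, with the following properties.
\begin{enumerate}
\item[(a)] $\sigma(\cP_i)+2n/|F_i|\le3n/p$.
\item[(b)] For $i\ge1$, either $g_i$ is trivial in every finite quotient of $G_i$, or $G_i=\ncl{g_i}$.
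\end{enumerate}
Start with $\cP_0=\langle X\mid x_1^p,\dots,x_n^p\rangle$ and $F_0=\Z/p\Z$, where every $x_j$ maps to a generator. If $g_i$ is trivial in every finite quotient of $G_{i-1}$, change nothing at step $i$. Otherwise apply Lemma~\ref{step} with $g=g_i$. This raises the first summand in (a) by at most $n/|F_{i-1}|$ and lowers the second by at least as much.

Let $D\lhd\Phi$ consist of the words that are trivial in every finite quotient of $G_i$ for all large $i$, and put $Q=\Phi/D$. Since $D$ contains all the relators, $Q$ is a quotient of every $G_i$. It is nontrivial, as $x_1$ has order $p$ in every $F_i$. By (b), a word $g\notin D$ normally generates $G_i$ for all large $i$. It therefore normally generates $Q$, and $Q$ is simple.

A word $g\notin D$ also normally generates the nontrivial group $F_i$ for large $i$, so it is nontrivial there. Each word in $D$ is eventually trivial in $F_i$. Thus the finite groups $F_i$ converge to $Q$.

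It remains to estimate $\beta_1^{(2)}(Q)$. By Lemma~\ref{count} and (a), the space $Z_i=Z^1(G_i,\Q F_i)$ has dimension at least $(n-3n/p)|F_i|$. It is spanned by cocycles with values in $\Z F_i$. For each $m\ge1$, such a cocycle $c$ defines a homomorphism from $G_i$ to the finite group $(\Z/m\Z)F_i\rtimes F_i$. So if $w$ is trivial in every finite quotient of $G_i$, then $c(w)$ is divisible by every $m$, that is, $c(w)=0$. Lemma~\ref{limit} now applies and gives
\[
\beta_1^{(2)}(Q)\ge n-1-3n/p>\max\{n-1-\e,\,0\}.
\]
In particular $Q$ is infinite, since finite groups have $\beta_1^{(2)}=0$.
\end{proof}

\begin{rem}
The group $Q$ is even a limit of finite simple groups. Indeed, the proof of convergence applies equally to any sequence of nontrivial quotients of the groups $F_i$.
\end{rem}

\section{Concluding remarks}

The argument uses no geometric property of the groups $G_i$. We do not claim that they are hyperbolic or residually finite, or that their direct limit is itself simple. The elements that finite quotients fail to detect are killed in $Q$, and this does not affect the count of cocycles.

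Torsion enters twice: it makes the relators cheap, and it turns the coprimality of $p$ and $m_j$ into normal generation. As in \cite{OT}, the construction therefore says nothing about torsion-free groups. The second theorem of \cite{OT}, on limits of left orderable amenable groups, is independent of Theorem~\ref{main} and is not treated here.

\end{document}
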